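# A short proof of the sparse Besov rates for heavy-tailed priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agapiou, Castillo and Egels proved that oversmoothed heavy-tailed wavelet priors give near-minimax posterior contraction over Besov balls in every $L_{p'}$ loss with $p'<\infty$, including in the sparse zone. We give a short, elementary proof. One inequality for a single Gaussian observation shows that the posterior concentrates on a box around the true coefficients. One interpolation inequality then bounds the radius of the box in all zones at once. The proof also covers $p'=\infty$, is uniform over the ball, and gives an explicit logarithmic factor.

## 1. The theorem

### Setting

We use the setting of [1]. Let $(\psi_{jk})$, $j\ge-1$, $0\le k<2^j$, be an orthonormal, boundary-corrected, $S$-regular wavelet basis on $[0,1]$, with the scaling functions relabelled to fill the lowest levels. Level $j$ has at most $2^{j+1}$ elements. For a finite vector $c$, we write $\|c\|_u$ for its $\ell_u$ norm, which is a quasi-norm if $u<1$.

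The only wavelet estimate we need is the standard bound
$$
\Big\|\sum_k c_k\psi_{jk}\Big\|_{L_u}\le C\,2^{j(1/2-1/u)}\|c\|_u,\qquad 1\le u\le\infty. \tag{1}
$$
It follows by Hölder's inequality from $\|\psi_{jk}\|_{L_1}\le C2^{-j/2}$ and $\sum_k|\psi_{jk}|\le C2^{j/2}$; see [8, Proposition 4.2.8 and Section 4.3].

We observe
$$
X_{jk}=\theta_{jk}+\xi_{jk}/\sqrt n,\qquad \theta_{jk}=\langle f_0,\psi_{jk}\rangle,
$$
where the $\xi_{jk}$ are independent $N(0,1)$ variables. The ball $B^s_{pq}(F)$ consists of the $f_0$ for which the sequence $\big(2^{j(s+1/2-1/p)}\|\theta_{j\cdot}\|_p\big)_j$ has $\ell_q$ norm at most $F$. For every $q$, this implies
$$
\|\theta_{j\cdot}\|_p\le F\,2^{-j(s+1/2-1/p)}. \tag{2}
$$

Under the prior $\Pi$, the function $f=\sum f_{jk}\psi_{jk}$ has coefficients
$$
f_{jk}=\sigma_j\zeta_{jk},\qquad \sigma_j=2^{-j^2}.
$$
The $\zeta_{jk}$ are independent copies of a variable $\zeta$ with density $h$. For some $c_1,c_2>0$ and $\kappa\ge0$, this density satisfies:

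* **(H1)** $h$ is symmetric, positive, and decreasing on $[0,\infty)$.
* **(H2)** $\log(1/h(x))\le c_1\big(1+\log^{1+\kappa}(1+x)\big)$ for $x\ge0$.
* **(H3)** $\int_x^\infty h\le c_2/x$ for $x\ge1$.

The Cauchy and horseshoe densities, and Student densities with at least one degree of freedom, qualify with $\kappa=0$.

The posterior $\Pi[\,\cdot\mid X]$ is the product of the one-dimensional posteriors. We write $\mathbb P$ for the joint law of the data and a draw from the posterior, so that $\mathbb P(f\in A)=E_{f_0}\Pi[A\mid X]$.

Put $s'=s-1/p+1/p'$ and $\gamma=2s+1-2/p$, and define
$$
r=\begin{cases}s/(2s+1)&\text{if }p'<(2s+1)p\quad\text{(regular zone)},\\[2pt] s'/\gamma&\text{otherwise}\quad\text{(sparse zone)},\end{cases}
\qquad
\varepsilon_n=\Big(\frac{(\log n)^{2+2\kappa}}{n}\Big)^{r}.
$$

**Theorem 1.** *Let $0<s<S$, $F>0$ and $p,q,p'\in[1,\infty]$, and suppose $s'>0$. There is a constant $M$ such that, as $n\to\infty$,*
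$$
\sup_{f_0\in B^s_{pq}(F)}E_{f_0}\Pi\big[\,\|f-f_0\|_{L_{p'}}>M\varepsilon_n\log n\ \big|\ X\big]\longrightarrow0 .
$$
*In particular, $E_{f_0}\Pi\big[\|f-f_0\|_{L_{p'}}\ge n^{-r}\log^\delta n\mid X\big]\to0$ with $\delta=2+\kappa$.*

### Previous results

The rates $n^{-r}$ are those of the minimax theory of wavelet thresholding, due to Donoho, Johnstone, Kerkyacharian and Picard [6, 7].

Agapiou and Castillo [2] introduced the prior. For bounded $h$, they obtained near-minimax contraction in $L_2$ over Sobolev balls and $B^s_{pp}$ balls with $p\le2$, assuming two moments. They also treated $L_\infty$ loss over Hölder balls, assuming one moment.

The best previous result is the main theorem of Agapiou, Castillo and Egels [1, Theorem 3]. It is the last assertion of Theorem 1, for $p'<\infty$ and an unspecified $\delta$. A remark in [1] sketches the case $p'=\infty$ under the extra assumption $E|\zeta|<\infty$, which excludes the Cauchy and horseshoe priors. I know of no other proof of that theorem. The sequel [3] concerns priors with exponential-type tails and refers to [1] for this result.

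### What is new

The main contribution is the proof in Section 2. It uses no result from [1] or [2]. It compares with the original proof as follows.

| | Proof in [1] | Proof here |
|---|---|---|
| Posterior estimates | A Laplace transform bound using [4], a conversion to moments, and a separate denominator bound | Lemma 2, applied twice |
| Noise | A good event built from blocks of levels | One Gaussian integral |
| Coefficients | Four classes, set by two cut-offs and the signal size | The same two bounds for every coefficient |
| Zones | $p'\le p$ treated apart, then three cases | One inequality, (7) |
| Loss | Enters the probabilistic estimates | Enters only a deterministic step |

The argument in [1] also uses the bound $|\theta_{jk}|\le F$, and the bound $|\theta_{jk}|\le n^{-1/2}$ above its second cut-off. These follow from (2) only in part of the parameter range. We need neither.

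The uniformity, the explicit $\delta$, and the case $p'=\infty$ without moments require no additional work. Section 3, which is not needed for Theorem 1, gives two by-products. It finds the exact logarithmic factor for $\kappa=0$ away from the boundary between the zones, and it reproves the Sobolev theorem of [1].

Several ideas are borrowed. Bounding the numerator and denominator of Bayes' formula separately goes back to Schwartz [10]. Square roots of prior probabilities were used by Walker [11]. Reducing a thresholding problem to a deterministic problem about coordinatewise bounds is due to [5, 6], and interpolation between such bounds is standard in that literature. Hoffmann, Rousseau and Schmidt-Hieber [9] showed that spike-and-slab posteriors behave like thresholding rules.

## 2. Proof of Theorem 1

Constants $C$ may change from line to line. They never depend on $n$, $j$, $k$, or the choice of $f_0$ in the ball.

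### Step 1. One observation

In this step $X=\theta+\xi/\sqrt n$, with $\theta\in\mathbb R$ and $\xi\sim N(0,1)$. Let $Y$ be a draw from the posterior for a prior $\pi$ on $\mathbb R$.

**Lemma 2.** *Let $\pi$ be any prior and let $a,t\ge0$. Let $A\subset\{y:|y-\theta|\ge t\}$ and $B\subset\{y:|y-\theta|\le a\}$ be Borel sets with $\pi(B)>0$. Then*
$$
\mathbb P(Y\in A)\le4\,e^{\,na^2-nt^2/12}\sqrt{\pi(A)/\pi(B)}.
$$

*Proof.* With $u=\sqrt n\,(y-\theta)$, the likelihood of $y$ is proportional to $e^{u\xi-u^2/2}$. The inequalities $-u\xi\le\frac32u^2+\frac16\xi^2$ and $u\xi\le\frac13u^2+\frac34\xi^2$ give
$$
-2u^2-\tfrac16\xi^2\ \le\ u\xi-\tfrac12u^2\ \le\ -\tfrac16u^2+\tfrac34\xi^2 .
$$
Restricting the denominator in Bayes' formula to $B$, we obtain
$$
\pi(A\mid X)\le e^{11\xi^2/12}\;e^{\,2na^2-nt^2/6}\;\pi(A)/\pi(B).
$$
A probability is at most its square root, and $E\,e^{11\xi^2/24}=\sqrt{12}<4$. ∎

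Now let $\pi$ be the law of $\sigma\zeta$, with $0<\sigma\le1$. We apply the lemma twice. The resulting constants depend only on $h$.

*First, put $B$ at the origin.* For $w\ge\sigma$, take $B=[-\sigma,\sigma]$, $a=|\theta|+w$, $t=4a$ and $A=\{|y-\theta|>t\}$. The exponential factor is at most $1$, and $\pi(B)=P(|\zeta|\le1)>0$. Since $A\subset\{|y|>w\}$, (H3) gives $\pi(A)\le2c_2\sigma/w$. Hence
$$
\mathbb P\big(|Y-\theta|>4(|\theta|+w)\big)\le C\sqrt{\sigma/w}. \tag{3}
$$

*Second, put $B$ at the truth.* Take $a=n^{-1/2}$ and $B=[\theta-a,\theta+a]$. On $B$ we have $1+|y|/\sigma\le(|\theta|+2)/\sigma$, and the prior density is at least $h(y/\sigma)$. So (H2) gives
$$
\pi(B)\ge n^{-1/2}\exp\Big\{-c_1-c_1\log^{1+\kappa}\frac{|\theta|+2}{\sigma}\Big\}.
$$
Using $\pi(A)\le1$, we get for every $t\ge0$
$$
\mathbb P\big(|Y-\theta|>t\big)\le Cn^{1/4}\exp\Big\{\frac{c_1}2\log^{1+\kappa}\frac{|\theta|+2}{\sigma}-\frac{nt^2}{12}\Big\}. \tag{4}
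$$

### Step 2. The posterior concentrates on a box

Assume $\log n\ge3$. For a large constant $K$, set
$$
b_{jk}=4\big(|\theta_{jk}|+\sqrt{\sigma_j}\big),\qquad \lambda_j=\frac{K(j+\log n)^{1+\kappa}}{\sqrt n}.
$$
We claim that, with $\mathbb P$-probability tending to one uniformly in $f_0$,
$$
|f_{jk}-\theta_{jk}|\le\min(b_{jk},\lambda_j)\qquad\text{for all }j,k. \tag{5}
$$

By (2), $|\theta_{jk}|\le C2^{j/2}$, so $\log\big((|\theta_{jk}|+2)/\sigma_j\big)\le C(j+\log n)^2$. We can therefore fix $K$ so that the exponent in (4), at $t=\lambda_j$, is at most $-(j+\log n)$. Then (4), and (3) with $w=\sqrt{\sigma_j}$, give
$$
\mathbb P(|f_{jk}-\theta_{jk}|>\lambda_j)\le Cn^{-3/4}e^{-j},\qquad
\mathbb P(|f_{jk}-\theta_{jk}|>b_{jk})\le C2^{-j^2/4}.
$$
The second bound is needed only when $b_{jk}<\lambda_j$, which forces $\sqrt{\sigma_j}<\lambda_j$. By a union bound, (5) fails with probability at most
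$$
Cn^{-3/4}\sum_{j\ge-1}(2/e)^j+C\sum_{j\ge-1}2^{\,j-j^2/4}\,\mathbf 1\{\sqrt{\sigma_j}<\lambda_j\}.
$$
This expression does not involve $f_0$. It tends to zero by dominated convergence, because $\lambda_j\to0$ for each fixed $j$. The claim follows.

### Step 3. The radius of the box

The rest of the proof is deterministic. Assume (5), and let
$$
D_j=\Big\|\sum_k(f_{jk}-\theta_{jk})\psi_{jk}\Big\|_{L_{p'}}.
$$

Since $\sqrt{\sigma_j}$ decays faster than any geometric sequence, $(b_{jk})$ satisfies (2) with a larger constant. For $x\in\mathbb R^N$ and $0<m\le\infty$, Hölder's inequality and the monotonicity of $\ell_u$ norms give $\|x\|_m\le N^{(1/m-1/p)_+}\|x\|_p$. Thus
$$
\|b_{j\cdot}\|_m\le C\,2^{\,j(\max(1/m,\,1/p)-s-1/2)}. \tag{6}
$$

Fix $0\le\rho<1/2$ and take $m=(1-2\rho)p'$. We have $\min(b,\lambda)\le\lambda^{2\rho}b^{1-2\rho}$ for $b,\lambda>0$. Combining this with (1), (5) and (6) gives
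$$
D_j\le C\,2^{j(1/2-1/p')}\lambda_j^{2\rho}\,\|b_{j\cdot}\|_m^{1-2\rho}\le C\,\lambda_j^{2\rho}\,2^{\,jG(\rho)}, \tag{7}
$$
where, because $(1-2\rho)/m=1/p'$,
$$
G(\rho)=\max\big\{(2s+1)\rho-s,\ \ \gamma\rho-s'\big\}.
$$

Clearly $G(0)=-\min(s,s')<0$. Also $0<r<1/2$ and $G(r)=0$. To check this, note that at $r_1=s/(2s+1)$ the two entries of the maximum are
$$
0\qquad\text{and}\qquad\frac1{(2s+1)p}-\frac1{p'}.
$$
In the regular zone, $r=r_1$ and the second entry is negative. In the sparse zone, $\gamma r_1\ge s'>0$. Then $r=s'/\gamma\in(0,r_1]$, and at $r$ the second entry vanishes while the first is at most zero.

Let $J=\lceil\log_2n/\min(s,s')\rceil$. Use (7) with $\rho=r$ for $j\le J$, and with $\rho=0$ for $j>J$:
$$
\|f-f_0\|_{L_{p'}}\le\sum_{j\ge-1}D_j\le C(J+2)\lambda_J^{2r}+\frac Cn\le M\varepsilon_n\log n. \tag{8}
$$
The wavelet series involved converge in $L_{p'}$, since the bound with $\rho=0$ also applies to the levels of $f_0$.

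Together with Step 2, this proves the first assertion of Theorem 1. The second follows because $2r<1$ gives $\varepsilon_n\log n=o(n^{-r}\log^{2+\kappa}n)$. ∎

## 3. Two by-products

### The exact logarithmic factor

**Proposition 3.** *Assume the hypotheses of Theorem 1.*

1. *If $p'\ne(2s+1)p$ or $p'=\infty$, then Theorem 1 holds with $M\varepsilon_n$ in place of $M\varepsilon_n\log n$.*
2. *There are $c>0$ and functions $f_{0,n}\in B^s_{pq}(F)$ such that*
$$
E_{f_{0,n}}\Pi\big[\|f-f_{0,n}\|_{L_{p'}}\ge c\,(n^{-1}\log^2n)^r\ \big|\ X\big]\to1 .
$$

So for Cauchy, Student and horseshoe priors, the uniform contraction rate in the cases of part 1 is exactly $(n^{-1}\log^2n)^r$.

*Proof.* Put $g=2s+1$ in the regular zone and $g=\gamma$ in the sparse zone. In both cases $g>0$.

*Part 1.* The two affine functions defining $G$ differ at $r$, except when $p=p'=\infty$, in which case they are identical. Hence $G(r\pm\eta)=\pm g\eta$ for a small fixed $\eta>0$. For $j\le J$, inequality (7) with $\rho=r\pm\eta$ gives
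$$
D_j\le C\lambda_J^{2r}\min\big\{(\lambda_J^22^{gj})^{\eta},\ (\lambda_J^22^{gj})^{-\eta}\big\}.
$$
The minima sum to at most $2/(1-2^{-g\eta})$. This removes the factor $J+2$ from (8).

*Part 2.* Let $\mu=(\log n)/(4g\sqrt n)$, and let $j$ be the largest integer with $\mu2^{gj/2}\le F$. Then $2^j\asymp\mu^{-2/g}$ and $j\sim g^{-1}\log_2n$.

At this level, set $\theta_{jk}=\mu$ for every $k$ in the regular zone, and for a single $k$ in the sparse zone. Set all other coefficients to zero. The resulting function $f_{0,n}$ has Besov norm $\mu2^{gj/2}\le F$.

For large $n$ we have $\sigma_j\le\mu/2$. Apply Lemma 2 to each nonzero coefficient, with $A=\{|y|>\mu/2\}$, $t=0$, $B=[-\sigma_j,\sigma_j]$ and $a=2\mu$. The probability that $|f_{jk}|>\mu/2$ for one of these coefficients is at most
$$
C\,2^j\,e^{4n\mu^2}\sqrt{\sigma_j/\mu}=\exp\Big\{\Big(\frac14-\frac1{2\log2}+o(1)\Big)\frac{\log^2n}{g^2}\Big\}\to0 .
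$$
Outside this event, each of them has error at least $\mu/2$. By duality, (1) implies
$$
\|f-f_{0,n}\|_{L_{p'}}\ge C^{-1}2^{j(1/2-1/p')}\|f_{j\cdot}-\theta_{j\cdot}\|_{p'}.
$$
The right side is at least a constant times $\mu2^{j/2}$ in the regular zone, and $\mu2^{j(1/2-1/p')}$ in the sparse zone. Both are of order $\mu^{2r}$. ∎

### The Sobolev theorem

The same two bounds (3) and (4) give [1, Theorem 1]. That theorem has an arbitrary $M_n\to\infty$ in place of our constant $M$, and requires $\alpha\ge4$ in case (b).

**Proposition 4.** *In any orthonormal basis, observe $X_k=\theta_k+\xi_k/\sqrt n$ for $k\ge1$, where $\sum_kk^{2\beta}\theta_k^2\le F^2$ and $\beta>0$. Let $h$ satisfy (H1)–(H3), and consider either of the following priors.*

* *(a) $f_k=\sigma_k\zeta_k$, with $\sigma_k=\exp(-\log^{1+\nu}k)$ and $\nu>0$. Put $d=(1+\kappa)(1+\nu)$.*
* *(b) $f_k=n^{-\alpha}\zeta_k$ for $k\le n$ and $f_k=0$ for $k>n$, with $\alpha\ge3$ and $\kappa=0$. This includes the truncated horseshoe. Put $d=1$.*

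*Then, for some constant $M$,*
$$
\mathbb P\Big(\|f-f_0\|_{L_2}^2>M\,(n^{-1}\log^dn)^{2\beta/(2\beta+1)}\Big)\to0 .
$$

*Proof.* Put $\lambda_k=Kn^{-1/2}\log^{d/2}(kn)$. Let $w_k=\sqrt{\sigma_k}$ in case (a), and $w_k=n^{-1}\sqrt{\log n}\,\mathbf 1\{k\le n\}$ in case (b). Consider the event that
$$
|f_k-\theta_k|\le\min\{4(|\theta_k|+w_k),\ \lambda_k\}
$$
for every coordinate not set to zero by the prior.

We argue as in Step 2. For large $K$, the failure probabilities from (4) sum to at most $Cn^{1/4}\sum_k(kn)^{-2}$. Those from (3) sum to at most $C\sum_k\sigma_k^{1/4}\mathbf 1\{\sqrt{\sigma_k}<\lambda_k\}$ in case (a), and to at most $C(\log n)^{-1/4}$ in case (b). All three quantities tend to zero, so the event has probability tending to one.

On this event, take $N=\lceil(n/\log^dn)^{1/(2\beta+1)}\rceil$, which is at most $n$ for large $n$. Then
$$
\|f-f_0\|_{L_2}^2\le N\lambda_N^2+32\sum_{k>N}(\theta_k^2+w_k^2)\le C\,\frac{N\log^dn}{n}+CN^{-2\beta},
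$$
which has the stated order. ∎

## References

1. S. Agapiou, I. Castillo and P. Egels. Heavy-tailed and Horseshoe priors for regression and sparse Besov rates, with supplement. arXiv:2505.15543, 2025.
2. S. Agapiou and I. Castillo. Heavy-tailed Bayesian nonparametric adaptation. *Ann. Statist.* 52 (2024), 1433–1459.
3. S. Agapiou, I. Castillo and P. Egels. Leveraging tails for adaptation. arXiv:2606.20480, 2026.
4. I. Castillo and R. Nickl. Nonparametric Bernstein–von Mises theorems in Gaussian white noise. *Ann. Statist.* 41 (2013), 1999–2028.
5. D. L. Donoho. De-noising by soft-thresholding. *IEEE Trans. Inform. Theory* 41 (1995), 613–627.
6. D. L. Donoho, I. M. Johnstone, G. Kerkyacharian and D. Picard. Wavelet shrinkage: asymptopia? *J. Roy. Statist. Soc. Ser. B* 57 (1995), 301–369.
7. D. L. Donoho, I. M. Johnstone, G. Kerkyacharian and D. Picard. Universal near minimaxity of wavelet shrinkage. In *Festschrift for Lucien Le Cam*, Springer, 1997, 183–218.
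8. E. Giné and R. Nickl. *Mathematical Foundations of Infinite-Dimensional Statistical Models.* Cambridge University Press, 2015.
9. M. Hoffmann, J. Rousseau and J. Schmidt-Hieber. On adaptive posterior concentration rates. *Ann. Statist.* 43 (2015), 2259–2295.
10. L. Schwartz. On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* 4 (1965), 10–26.
11. S. Walker. New approaches to Bayesian consistency. *Ann. Statist.* 32 (2004), 2028–2043.
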